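# A Short Proof of the Myhill–Nerode Style Characterization and Learnability of Deterministic Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waga (CAV 2023) characterized the languages of deterministic timed automata (DTAs) by the finite index of a Nerode-style relation, and derived a learning algorithm. We give a short, self-contained proof of the characterization and of learnability. It keeps one clock for each fractional part that occurs in every word with a given residual. The printed characterization needs a correction, since one direction fails when clocks can be reset unobservably. We prove that it is exact for DTAs without unobservable edges, and that it holds for all DTAs once its renaming equations may have integer offsets. The same construction learns every DTA language, with polynomially many queries to a smart teacher and exponentially many to a normal teacher.

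## 1 Introduction

The Myhill–Nerode theorem says that a language is regular exactly when it has finitely many residuals. It also underlies active automata learning. Angluin's L* algorithm [2] restricts each residual to finitely many suffixes, and adds suffixes until nothing is lost by the restriction.

A timed language may have uncountably many residuals even when a deterministic timed automaton (DTA) [1] recognizes it. Waga [14] therefore compares sets of timed words. Two sets are related if some *renaming equations* between their elapsed times force equal residuals. His main theorem states that a timed language is recognizable by a DTA if and only if this relation has finite index. From it he derives that such languages can be learned by queries.

His proof of the characterization is a sketch that relies on the relational morphisms of Maler and Pnueli [10] and on their translation into automata. The learning algorithm also needs successors, exteriors, three conditions on its table, and a search among renaming equations.

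**Contributions.** We replace this machinery by one observation. Call a fractional part *live* for a residual if it occurs in every word having that residual. The other fractional parts can be moved without changing the residual. An automaton therefore needs one clock per live fractional part, and one location per residual up to deformation of the time axis.

*Example 1.* Let $L_{\mathrm{int}}$ consist of the timed words over $\{a\}$ whose first event occurs at an integer time. After an event-free delay of $2.3$, two fractional parts are live: that of the start and that of the current time. A delay of $7.9$ gives the same picture up to deformation. After an event, only the current time is live. Up to deformation there are four residuals, those of $0$, $\frac12$, $0a$ and $\frac12a$.

Our results are the following.

- The "only if" direction of Waga's theorem is false as printed, because his DTAs may reset clocks on unobservable edges (Example 4).
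- We prove his "if" direction, and both natural repairs of the equivalence (Theorem 5). One keeps his relation and excludes unobservable edges. The other keeps all DTAs and allows integer offsets in the equations.
- The same construction learns every recognizable language (Theorem 14). Our learner uses Waga's query model but is smaller than his. We make no claim about his pseudocode, whose termination proof uses the false direction.

**Related work.** The closest work besides [14] is by Bojańczyk and Lasota [6]. They characterize DTA languages by orbit-finiteness under the automorphisms of $(\mathbb R,<,+1)$, together with a condition that old timestamps are forgotten. We take this group from them. Live fractional parts are the least supports of nominal sets [5], related to the memorable values of [3]. Lemma 8(1) is a form of the least-support property, whose timed version appears in [7]; we prove it directly by convexity. Languages like $L_{\mathrm{int}}$ are classical witnesses for the power of unobservable edges [4].

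On the learning side, the counterexample analysis is that of Rivest and Schapire [12]. The test in Algorithm 1 resembles register consistency [9], and the progress measure follows nominal learning [11]. Teng, Zhang and An [13] learn DTAs with a known number of clocks by guessing resets. Doveri, Ganty and Srivathsan [8] give a canonical automaton and learning algorithms for one clock. Our proofs use none of these results as a black box.

## 2 Preliminaries

### 2.1 Timed words and timed automata

A *timed word* over a finite nonempty alphabet $\Sigma$ is a sequence $w=\tau_0a_1\tau_1\cdots a_n\tau_n$ with $a_i\in\Sigma$ and $\tau_i\ge0$. Concatenation adds the two adjacent delays. We write $\varepsilon$ for the word $0$, and $ta$ for $t\,a\,0$. The *ages* of $w$ are $T_i(w)=\tau_i+\dots+\tau_n$. Its *residual* in a language $L$ is $w^{-1}L=\{v\mid wv\in L\}$.

**Definition 2 (DTA).** A timed automaton has finitely many locations, edges and clocks, and starts in an initial location with all clocks zero. A location has an invariant and an accepting condition. An edge has a guard and a set of clocks to reset, and is either labeled by a letter or *unobservable*. Guards are conjunctions of comparisons of clocks with natural numbers. Invariants may also compare differences of clocks, and accepting conditions are Boolean combinations of such comparisons.

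As in [14], a run is a finite sequence of steps of three kinds:

- a positive delay during which the invariant holds, except possibly at its end;
- a labeled edge;
- an unobservable edge followed by such a delay.

A word is accepted if it leads to a state (a location with clock values) satisfying the accepting condition. The automaton is a *DTA* if every word leads to at most one state. The languages of DTAs are called *recognizable*.

Accepting conditions come from [10]. Waga uses accepting locations, a special case, and treats the two conventions as interchangeable. Conditions are in fact needed for the event-free language $\{1\}$.

In our constructions edges also permute clocks. This is only notation, since the accumulated permutation can be stored in the location.

### 2.2 Elementary languages and queries

The *simple elementary language* $[w]$ consists of the words with the same letters as $w$ in which every sum $\tau_i+\dots+\tau_j$ compares with every integer as it does in $w$. We call such languages *simple*.

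The *symbolic membership* of a set $p\cdot s$, with $p$ and $s$ simple, describes $L\cap(p\cdot s)$ by a Boolean combination of integer bounds on these sums. Such descriptions all exist exactly when $L$ is a union of simple languages. We then call $L$ *saturated*. Waga defines his relation through symbolic membership, so saturation is implicit in his theorem, and we assume it throughout. Every recognizable language is saturated (Lemma 10).

A *normal teacher* answers membership queries and equivalence queries. For the latter, it returns a counterexample if the proposed DTA is wrong. A *smart teacher* also answers symbolic membership queries.

## 3 A Myhill–Nerode style characterization

**Definition 3 ($\sim$ and $\approx$).** For simple languages $p,p'$, write $p\sim p'$ if there is a finite conjunction $R$ of equations $T_i(w)=T_j(w')$ such that

1. every word of $p$ is $R$-related to a word of $p'$, and conversely;
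2. $R$-related words $w\in p$ and $w'\in p'$ have the same residual.

Define $p\approx p'$ in the same way, allowing equations $T_i(w)=T_j(w')+d$ with $d\in\mathbb Z$. A relation has *finite index* if there are finitely many simple languages such that every simple language is related to one of them.

The relation $\sim$ is that of [14, Sect. 3], with symbolic membership unfolded. Our reading of finite index is the one used in the proof there. Clearly ${\sim}\subseteq{\approx}$.

*Example 4 (the printed theorem fails).* A DTA with one clock $c$ recognizes $L_{\mathrm{int}}$. Its initial location has invariant $c\le1$ and an unobservable loop with guard $c\ge1$ that resets $c$. Two $a$-edges, with guards $c\le0$ and $c\ge1$, lead to a location that accepts everything.

Let $p_k=\{\tau\mid k<\tau<k+1\}$ for $k\in\mathbb N$. Residuals of its words are shared only by event-free words of non-integer duration, so $p_k$ can be related only to some $p_l$. For $l\ne k$, the only available equation $T_0(w)=T_0(w')$ violates condition 1, and the empty conjunction violates condition 2. Hence $\sim$ has infinite index, and so does its transitive closure. The sketch in [14] takes every clock value to be an age of the word, which fails after an unobservable reset.

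**Theorem 5 (Myhill–Nerode style characterization).** *Let $L$ be a saturated timed language.*

*(a) $L$ is recognizable if and only if $\approx$ has finite index.*

*(b) $L$ is recognized by a DTA without unobservable edges if and only if $\sim$ has finite index.*

### 3.1 Live phases

We place words on the real line. A placed word has *instants* $t_0\le\dots\le t_{n+1}$ with $t_{i+1}-t_i=\tau_i$, and its end is $e(w)=t_{n+1}$. Membership in a language ignores the placement. In a product $wv$, the word $v$ starts at $e(w)$. A *phase* is a set $x+\mathbb Z$, and $Z(w)$ is the union of the phases of the instants of $w$.

Let $G$ be the group of increasing bijections $\pi$ of $\mathbb R$ with $\pi(x+1)=\pi(x)+1$. These *automorphisms* act on placed words through their instants. Let $G_0$ be the stabilizer of $0$.

**Lemma 6.** *$[w]=[w']$ if and only if $w'=\pi w$ for some $\pi\in G$.*

*Proof.* The sums $\tau_i+\dots+\tau_j$ are differences of instants, and $\pi$ preserves the comparison of a difference with an integer. Conversely, if $[w]=[w']$, then $t_i+d\mapsto t_i'+d$ for $d\in\mathbb Z$ is a well-defined increasing bijection $Z(w)\to Z(w')$. Extend it piecewise linearly. ∎

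**Definition 7 (row, live phase, conflict).** Fix a union $S$ of simple languages. Put
$$\mathrm{row}(w)=\bigl(e(w),\ \{v\in S\mid v\text{ starts at }e(w),\ wv\in L\}\bigr),$$
$$M(w)=\bigcap\{Z(w')\mid \mathrm{row}(w')=\mathrm{row}(w)\}.$$
The phases in $M(w)$ are *live*, and the others are *dead*. A *class* is a $G$-orbit of rows. A *conflict* is a triple $(w,w',v)$ such that $\mathrm{row}(w)=\mathrm{row}(w')$ but exactly one of $wv,w'v$ is in $L$. Rows are *full* if $S$ contains all words.

By Lemma 6 and the definitions,
$$\mathrm{row}(\pi w)=\pi\,\mathrm{row}(w),\qquad M(\pi w)=\pi M(w),\qquad e(w)+\mathbb Z\subseteq M(w)\subseteq Z(w).$$
A full row is just a residual together with an end time, so full rows have no conflicts.

**Lemma 8.**

1. *If $\pi\in G$ fixes $M(w)$ pointwise, then $\mathrm{row}(\pi w)=\mathrm{row}(w)$.*
2. *If $M(wv)\not\subseteq M(w)\cup Z(v)$, then there is a conflict $(w,w',vs)$ with $s\in S$.*

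*Proof.* (1) Suppose $x+\mathbb Z$ is dead in a word $z$. Then $x\notin Z(z')$ for some $z'$ with the same row. Call an automorphism a *nudge* of this phase if it is the identity outside a neighborhood of $x+\mathbb Z$ that misses $Z(z')$. A nudge fixes $z'$, and hence fixes $\mathrm{row}(z)$.

For $\lambda\in[0,1]$, the map $\pi_\lambda=(1-\lambda)\mathrm{id}+\lambda\pi$ is in $G$ and fixes $M(w)$ pointwise. Fix $\lambda$ and put $z=\pi_\lambda w$, so that $M(z)=M(w)$. For $\mu$ close to $\lambda$, the word $\pi_\mu w$ differs from $z$ only by small displacements of dead phases. It is thus the image of $z$ under a product of nudges, and has the same row. So $\mathrm{row}(\pi_\lambda w)$ is locally constant in $\lambda$, hence constant on $[0,1]$.

(2) Let $x\in M(wv)$ lie outside $M(w)\cup Z(v)$. Take $w'$ with $\mathrm{row}(w')=\mathrm{row}(w)$ and $x\notin Z(w')$. Then $x\notin Z(w'v)$, so $\mathrm{row}(w'v)\ne\mathrm{row}(wv)$. Some $s\in S$ therefore separates $w'v$ from $wv$. ∎

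**Lemma 9.** *$[w]\approx[w']$ if and only if the full rows of $w$ and $w'$ lie in the same class. Thus $\approx$ is an equivalence, and its index $N$ is the number of full classes.*

*Proof.* Place words to end at $0$, so that $[w]=G_0w$. If $[w]\approx[w']$, then some word of $[w]$ and some word of $[w']$ have the same full row.

Conversely, after replacing $w'$ within $[w']$, assume $\mathrm{row}(w)=\mathrm{row}(w')$. Let $R$ consist of all equations with offsets that hold between $w$ and $w'$. Every pair $(\pi w,\pi w')$ with $\pi\in G_0$ satisfies $R$, which gives condition 1. If $(\pi w,\pi'w')$ satisfies $R$, with $\pi,\pi'\in G_0$, then $\pi$ and $\pi'$ agree on $Z(w)\cap Z(w')\supseteq M(w)$. By Lemma 8(1), $\pi\,\mathrm{row}(w)=\pi'\mathrm{row}(w)=\pi'\mathrm{row}(w')$, which gives condition 2. ∎

### 3.2 From automata to finite index

**Lemma 10.** *The language of a DTA is saturated, and $\approx$ has finite index for it. If the DTA has no unobservable edges, then $\sim$ has finite index.*

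*Proof.* This is the region argument of [1]. Every test in a run compares an integer with a difference of two times, each a reset time, the start or the current time. So $\pi\in G$ maps runs on $w$ to runs on $\pi w$, and the language is saturated.

Let $K$ be the largest constant of the DTA, and place words to end at $0$. The *summary* of $w$ records the location reached, the values of the clocks that are at most $K$, and the truth values of the DTA's comparisons of clock differences. It is "none" if $w$ has no run. States with equal summaries satisfy the same constraints of the DTA, and keep equal summaries under delays and resets. Hence the summary determines the residual.

The group $G_0$ acts on summaries by moving reset times. It has finitely many orbits on them, since an orbit is determined by the discrete data, the integer parts of the recorded values, and the order among $0$ and their fractional parts. So there are finitely many full classes, and Lemma 9 applies.

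Without unobservable edges, each clock value after $w$ is an age $T_i(w)$, where $i$ depends only on the clock and on $[w]$. If $w$ and $w'$ have equal summaries, let $R$ equate the two ages of each recorded clock. The pairs $(\pi w,\pi w')$ with $\pi\in G_0$ satisfy $R$, and all $R$-related pairs have equal summaries. So $[w]\sim[w']$, and one simple language for each orbit of summaries suffices. ∎

### 3.3 From finite index to automata

Assume that $S$ has finitely many classes. The locations of our automaton will be words, at most one per class.

For a word $u$, let $e(u)=x_1>\dots>x_k$ be the points of $M(u)$ in $(e(u)-1,e(u)]$. In location $u$, clock $c_i$ will measure the time since $x_i$. The next point of $M(u)$ comes after the delay $g=x_k+1-e(u)$, when $c_k$ reaches $1$. We use three *sample delays* $0$, $g/2$ and $g$, with the disjoint guards
$$\gamma_0:\ c_1\le0\wedge c_k<1,\qquad \gamma_{g/2}:\ c_1>0\wedge c_k<1,\qquad \gamma_g:\ c_k\ge1 .$$
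The *moves* of $u$ are the words $ta$, for $t$ a sample delay and $a\in\Sigma$, and the event-free word $g$.

**Algorithm 1** (DTA construction for $S$).

1. Start with $P=\{\varepsilon\}$, where $\varepsilon$ is the initial location.
2. For each $u\in P$, including those added on the way, and each move $v$ of $u$:
   - If $M(uv)\not\subseteq M(u)\cup Z(v)$, return the conflict of Lemma 8(2).
   - Let $u'\in P$ have its row in the class of $\mathrm{row}(uv)$. If there is none, add $u'=uv$ to $P$.
   - Add an edge from $u$ to $u'$. If $v=ta$, it has label $a$ and guard $\gamma_t$. If $v=g$, it is unobservable and has guard $\gamma_g$.
3. Give each $u\in P$ the invariant $c_k\le1$ and the accepting condition $\bigvee\{\gamma_t\mid ut\in L\}$. Return this automaton $\mathcal A_S$.

It remains to specify the clock updates. By the test in step 2, and since $v$ lasts at most $g$, every point of $M(uv)$ in the open interval $(e(uv)-1,e(uv))$ is one of $x_1,\dots,x_k$. The edge renames the clocks of these points to $c_2,c_3,\dots$, keeping their order, and resets $c_1$.

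**Lemma 11.** *If Algorithm 1 returns $\mathcal A_S$, then $\mathcal A_S$ is a DTA, and every word $y$ on which $\mathcal A_S$ and $L$ disagree yields a conflict.*

*Proof.* Say that $\mathcal A_S$ is *at* $z=\pi u$, where $u\in P$ and $\pi\in G$, if it has just entered $u$ at time $e(z)$ with $c_i=e(z)-\pi(x_i)$ for $i\le k$. On any input $y$, it is initially at the empty word.

Suppose it is at $z$. Then $c_k$ reaches $1$ at the first point of $M(z)$ after $e(z)$. The invariant and the guards leave no choice about the next piece $v$ of the input. If the next delay goes beyond that point, then $v$ is the delay up to it, and the unobservable edge is taken. Otherwise $v$ is the next delay with the next letter, or is the last delay of the input. In particular, $\mathcal A_S$ is deterministic.

Let $\bar v$ be the move of $u$ corresponding to the edge taken or, for the last delay, the sample delay whose guard holds. The instants $e(v)$ and $\pi(e(\bar v))$ are the same point of $M(z)$ or lie in the same gap of $M(z)$. So we can alter $\pi$ off $M(u)$ to obtain $\pi\bar v=v$. By Lemma 8(1), this does not change $\mathrm{row}(z)$. Now $zv=\pi(u\bar v)$, and there are two cases.

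- If $v$ is the last delay, then $\mathcal A_S$ accepts iff $u\bar v\in L$, that is, iff $zv\in L$.
- Otherwise the edge leads to some $u'$ with $\mathrm{row}(u\bar v)=\mathrm{row}(\theta u')$ for a $\theta\in G$. By the choice of clock update, $\mathcal A_S$ is then at $z'=\pi\theta u'$, and $\mathrm{row}(z')=\mathrm{row}(zv)$.

By induction the points $\pi(x_i)$ lie in $Z(y)$. Unobservable edges are thus taken at distinct points of $Z(y)$, and the run is finite. It cuts $y$ into pieces $v_1\cdots v_J$ and gives words $z_0=\varepsilon,z_1,\dots,z_{J-1}$ with $\mathrm{row}(z_j)=\mathrm{row}(z_{j-1}v_j)$. Put
$$y_j=z_j\,v_{j+1}\cdots v_J\qquad(0\le j<J).$$
Then $y_0=y$, and $\mathcal A_S$ accepts $y$ iff $y_{J-1}\in L$. If $\mathcal A_S$ and $L$ disagree on $y$, then for some $j$ exactly one of $y_{j-1},y_j$ is in $L$. The triple $(z_{j-1}v_j,\ z_j,\ v_{j+1}\cdots v_J)$ is a conflict. ∎

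*Proof of Theorem 5.* Both "only if" directions are Lemma 10. If $\approx$ has finite index, run Algorithm 1 with full rows. It terminates by Lemma 9. Full rows have no conflicts, so it returns a DTA, which recognizes $L$ by Lemma 11. This proves (a).

Since ${\sim}\subseteq{\approx}$, it also proves Waga's "if" direction. Part (b) claims in addition that unobservable edges can then be avoided. This addition is not part of his theorem and is not used below; we prove it in Appendix A. ∎

*Example 12.* For $L_{\mathrm{int}}$ with full rows, Algorithm 1 can take $P=\{\varepsilon,0a,\frac12a\}$, with $k=g=1$ everywhere. The initial location is that of Example 4, with an added edge to a rejecting sink.

## 4 Active learning of deterministic timed automata

Let the target $L$ be recognizable, and let $N$ be the index of $\approx$. It is at most the number of orbits of summaries in Lemma 10, and at most the index of $\sim$ when that is finite. Since the full row determines the row for any $S$, every $S$ has at most $N$ classes.

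### 4.1 The learning algorithm

**Algorithm 2.** Start with $S=\emptyset$ and repeat the following round.

1. Run Algorithm 1.
2. If it returns a DTA, ask an equivalence query. If the answer is yes, return the DTA. Otherwise obtain a conflict by binary search among the words $y_j$ of Lemma 11.
3. For the conflict $(w,w',v)$ found in step 1 or 2, add $[v]$ to $S$.

These steps are effective. Symbolic queries on $[w]\cdot s$, for the finitely many simple $s\subseteq S$, give the rows of all words in $[w]$. The rest is computation on the answers:

- To compare $\mathrm{row}(w)$ with $\mathrm{row}(w')$, test one suffix from each of the finitely many orbits of suffixes in $S$, starting at $e(w)$, under the pointwise stabilizer of $Z(w)\cup Z(w')$.
- By Lemma 8(1), a phase of $w$ other than that of $e(w)$ is dead iff displacing it alone preserves the row. This computes $M(w)$, and supplies the word $w'$ in Lemma 8(2).
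- To decide whether two rows lie in one class, try one automorphism that matches their ends and live phases. By Lemma 8(1), the choice does not matter.

All instants can be kept rational, because a counterexample $y$ may be replaced by any word of $[y]$.

Let $\Phi(S)$ be the sum, over the classes for $S$, of the number of live phases.

**Lemma 13 (progress).** *We have $1\le\Phi(S)\le N^2$. Adding to $S$ the simple language of the suffix of a conflict increases $\Phi$.*

*Proof.* Let $S\subseteq S'$. The $S'$-row determines the $S$-row. So the $S'$-classes refine the $S$-classes, and $M_S(w)\subseteq M_{S'}(w)$. Hence $1\le\Phi(S)\le\Phi(S')$.

Suppose $\Phi(S)=\Phi(S')$. Then no class splits and $M_S=M_{S'}$. If $w$ and $w'$ have the same $S$-row, then $\mathrm{row}_{S'}(w')=\pi\,\mathrm{row}_{S'}(w)$ for some $\pi$. This $\pi$ fixes $e(w)$ and maps $M_{S'}(w)$ onto $M_{S'}(w')$, which is the same set. Being increasing, it fixes this set pointwise. By Lemma 8(1), the two $S'$-rows are equal. So $S'$ contains the suffix of no conflict for $S$.

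For the upper bound, consider full rows. By Lemma 8(2), appending a letter or a delay adds at most one live phase, and $\varepsilon$ has one. So if some word has $k$ live phases, each of the numbers $1,\dots,k$ occurs in some class. Thus $k\le N$, and $\Phi\le N^2$. ∎

### 4.2 Termination and complexity

**Theorem 14.** *For every recognizable language $L$, Algorithm 2 terminates with a DTA recognizing $L$. Let $m\ge2$ bound the number of events and the duration of each counterexample.*

- *With a smart teacher, it asks at most $N^2$ equivalence queries, $O(|\Sigma|N^5)$ symbolic membership queries, and $O(N^3+N^2\log m)$ membership queries.*
- *With a normal teacher, it asks at most $N^2$ equivalence queries and $|\Sigma|\,(m+N)^{O(N)}$ membership queries.*

*Proof.* By Lemma 13 there are at most $N^2$ rounds, and $S$ consists of fewer than $N^2$ simple languages. The last round ends with a successful equivalence query.

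A round needs the rows of at most $1+N(3|\Sigma|+1)$ words, each costing fewer than $N^2$ symbolic queries. The accepting conditions cost at most $3N$ membership queries. The binary search costs $\lceil\log_2J\rceil$ more. Here $J=O(m^2)$, since every piece but the last ends with an event or at a new point of $Z(y)$. This gives the first bounds.

For a normal teacher, consider a symbolic query on $[w]\cdot s$. The word $w$ is a product of at most $N$ moves, so it has at most $N$ phases besides that of its end. Each added suffix is a suffix of a counterexample or a move followed by an older suffix. So words of $s$ have at most $\ell=m+N^2$ events, and at most $\ell+1$ phases besides that of their start. A word of $[w]\cdot s$ is determined up to $G$ by the positions of the former phases among the latter. Hence $[w]\cdot s$ is a union of at most $(2\ell+3)^N$ simple languages, and one membership query for each answers the symbolic query. ∎

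These are the polynomial and exponential guarantees announced in [14]. The bound on equivalence queries stated there is $N$; ours is $N^2$ because a round may reveal a live phase without splitting a class.

We also recover the finiteness of distinguishing suffixes.

**Corollary 15.** *For recognizable $L$, there is a finite union $S$ of simple languages such that two words have equal residuals as soon as these agree on $S$.*

*Proof.* Among such unions, choose one that maximizes $\Phi$. By Lemma 13 it has no conflict. ∎

## 5 Conclusions and future work

The characterization and the learning theorem follow from one lemma on live phases and one construction. With all suffixes there are no conflicts, and the construction recognizes the language. With finitely many suffixes, every conflict increases a bounded counter.

We have not implemented the learner. We also leave open whether a normal teacher admits polynomially many queries with hypotheses of polynomial size.

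## A Omitted proof

**Theorem 5(b), "if" direction (recalled).** *If $\sim$ has finite index, then a DTA without unobservable edges recognizes $L$.*

*Proof.* We use full rows, which have finitely many classes. Let the integer $K$ bound the durations of the words in the finitely many representatives for $\sim$.

*Step 1: every live phase of $w$ contains an instant of $w$ in $[e(w)-K,e(w)]$.* Let $w$ be $R$-related to a word $w'$ of a representative, as in Definition 3. Then $R$ mentions only ages of $w$ that are at most $K$. Displace a phase of $w$ having no instant in the interval. The resulting word is in $[w]$ and is still $R$-related to $w'$, so it has the residual of $w$. Hence that phase is dead.

*Step 2: $(wt)^{-1}L$ is the same for all $t>K$.* Fix $t>K$, and choose $r\in(K,t)$ with $e(w)+r\notin Z(w)$. By Step 1, the only live phase of $wr$ is that of its end. For small $|\delta|$, the word with last delay $r+\delta$ in place of $r$ is $\pi(wr)$ for some $\pi\in G$. This $\pi$ agrees with translation by $\delta$ on $M(wr)$, so by Lemma 8(1) the two words have the same residual. Appending the delay $t-r$ shows that $(wt)^{-1}L$ is locally constant on $(K,\infty)$, hence constant.

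*Step 3: the automaton.* Suppose $w$ is empty or ends with a letter. Let $O(w)$ contain the latest instant of $w$ in each live phase. By Step 1, $O(w)\subseteq[e(w)-K,e(w)]$, so the pairs $(\mathrm{row}(w),O(w))$ form finitely many $G$-orbits. These orbits are the locations. The clocks $c_1,c_2,\dots$ measure the times since the points of $O(w)$, the latest first, and all invariants are true.

By Lemma 8(2), $O(wta)$ consists of the new end and some points of $O(w)$. So the pair of $w$ and the word $ta$ determine the pair of $wta$. The edge keeps the clocks of the surviving points and resets one clock for the new end.

For $t\le K$, use the guard that gives, for each clock of $O(w)$, the integer or open unit interval containing its value. Two delays satisfying the same guard are related by an automorphism fixing $M(w)$ pointwise, and hence fixing the pair of $w$. So the target location, the surviving clocks, and the truth of $wt\in L$ depend only on the location, the guard and the letter.

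For $t>K$, use the single guard $c_1>K$. By Step 1 no clock survives, and by Step 2 neither the target nor the truth of $wt\in L$ depends on $t$.

The guards of a location are disjoint. Let its accepting condition be the disjunction of those for which $wt\in L$. By induction, each such $w$ leads to the orbit of its pair with the stated clock values. So the automaton recognizes $L$. ∎
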